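\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\prob}{{\mathbb P}}
\newcommand{\expec}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Leb}{{\mathrm{Leb}}}

\title{Short proofs of uniqueness and stabilizability\\ in Zhang's sandpile model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fey-den Boer, Liu and Meester that
Zhang's sandpile on $N\geq2$ sites, with additions uniform on $[a,b]$, converges in
total variation to a unique stationary distribution whenever $0\leq a<b\leq1$.
Avalanches started alternately at the two ends obey a single linear recursion.
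This recursion is contracting and controllable, which leads to Doeblin's condition.

We also give a short proof of their theorem for the model on $\Z^d$: an ergodic
initial measure of density $\rho$ is stabilizable if $\rho<\frac12$, and is not
stabilizable if $\rho\geq1$. The proof does not need conservation of density.
\end{abstract}

\section{Introduction}

Zhang's sandpile \cite{zhang} is a relative of the sandpile of Bak, Tang and
Wiesenfeld \cite{BTW} in which heights are real numbers. A site of height at
least 1 topples by sharing everything it holds among its neighbors. In the finite
model, random amounts from an interval $[a,b]$ are added at random sites, and
each addition is followed by topplings until all heights are below 1. Precise
definitions are in Section \ref{modelsection}.

In dimension 1, Fey-den Boer, Meester, Quant and Redig \cite{FMQR} proved
uniqueness of the stationary distribution for a single site, for $a\geq\frac12$,
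and for $[a,b]=[0,1]$. The general case is due to Fey-den Boer, Liu and Meester
\cite{FLM}, whose proof is the only one we know of. It couples two copies of the
process in three stages. First, both copies are brought to configurations that are
empty at one end and at least half filled elsewhere. Next, avalanches started
alternately at the two ends bring them close together, by an estimate for general
avalanches from \cite{FMQR}. Finally, $N-1$ avalanches of decreasing length make
them agree, one site at a time. The last stage is the delicate one: the remaining
differences may grow at each avalanche, and the copies must still topple at the
same moments.

In Section \ref{uniquesection} we show that this last stage, and the general
avalanche estimate, can be dispensed with. We keep from \cite{FLM} the first stage,
the alternating avalanches, and the idea of compensating for the initial
configuration by changing the added amounts. The new point is that the alternating
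avalanches are governed by one explicit matrix, for which the direction of the input
is a cyclic vector. Hence a single translation of the added amounts erases the
initial configuration exactly. These avalanches start at an empty site, so their
timing can be fixed in advance. Deducing a minorization from such a rank condition
is classical for linear state space models; see \cite{MT}.

Sections \ref{infinitesection} and \ref{proofsection} treat the other main result
of \cite{FLM}, on stabilizability in $\Z^d$. The original proof first establishes
conservation of density, using mass transport, percolation and, following
\cite{FMR}, the ergodic theorem for the scenery seen by a random walk. More
elementary conservation arguments are known for parallel toppling in the divisible
and abelian sandpiles \cite{LMPU,BPS}, but under Zhang's rule the order of topplings
matters. We bypass conservation. At high density we truncate the emitted mass, and
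at low density we apply the bond count of \cite{FLM} in a finite box. We do not
revisit the examples of \cite{FLM} with density in $[\frac12,1)$.

No result of \cite{FLM} is assumed below. Statement numbers for that paper refer to
its arXiv version.

\section{Model definition and notation}
\label{modelsection}

Fix $N\geq2$ and $0\leq a<b\leq1$. A configuration $\eta$ assigns a height
$\eta_x\geq0$ to each site $x\in\{1,\ldots,N\}$.

\begin{definition}
Site $x$ is {\em empty} if $\eta_x=0$, {\em full} if $\frac12\leq\eta_x<1$, and
{\em unstable} if $\eta_x\geq1$. An unstable site {\em topples} by sending
$\eta_x/2$ to each side and becoming empty. Mass sent to $0$ or $N+1$ is lost.
\end{definition}

The $(N,[a,b])$ model is the following Markov chain on $\Omega_N=[0,1)^N$. At each
step, an amount uniform on $[a,b]$ is added at a uniformly chosen site, all choices
being independent. Unstable sites then topple until none is left; these topplings
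form an {\em avalanche}. The model is well defined, in that the outcome does not
depend on the order of the topplings \cite[Proposition 2.1]{FMQR}. In particular, it
is symmetric under the mirror map $x\mapsto N+1-x$.

We write $P$ for the transition kernel, $\Leb$ for Lebesgue measure, and
$\|\pi-\pi'\|=\sup_C|\pi(C)-\pi'(C)|$ for the total variation distance.

\section{Uniqueness of the stationary distribution}
\label{uniquesection}

The following is Theorem 3.1 of \cite{FLM}, together with the exponential rate that
is noted there in a remark.

\begin{theorem}
\label{uniquetheorem}
Let $N\geq2$ and $0\leq a<b\leq1$. The $(N,[a,b])$ model has exactly one stationary
distribution $\mu^{a,b,N}$. There are $T\geq1$ and $\varepsilon>0$ such that, for
every probability measure $\pi$ on $\Omega_N$ and every $t\geq0$,
$$
\|\pi P^t-\mu^{a,b,N}\|\leq(1-\varepsilon)^{\lfloor t/T\rfloor}.
$$
\end{theorem}

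Let $\E_x$ be the set of configurations in which $x$ is empty and all other sites
are full, and put $\E=\E_1\cup\E_N$. The intervals $[\frac1m,\frac1{m-1})$, $m\geq2$,
cover $(0,1)$. We can therefore fix $m\geq2$, $c$ and $\delta>0$ with
$$
I:=[c-2\delta,c+2\delta]\subset[a,b]\cap[\tfrac1m,\tfrac1{m-1}).
$$
Call an amount {\em good} if it lies in $I$. Then $m$ good amounts add up to at
least 1, while $m-1$ of them add up to a number in $[\frac12,1)$. So an empty site is
made full by $m-1$ good amounts, and topples at the next one.

We use three lemmas, proved in Sections \ref{reachsection}--\ref{sidesection}. They
say that the chain can reach $\E$ at a fixed time, that from $\E_1$ it can forget its
starting point, and that it can choose which end is empty.

\begin{lemma}
\label{reachlemma}
There is $\beta>0$ such that $P^{Nm}(\eta,\E)\geq\beta$ for all $\eta\in\Omega_N$.
\end{lemma}

\begin{lemma}
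\label{forgetlemma}
There are $K\geq1$ and a nonzero measure $\nu$, concentrated on $\E_1$, such that
$P^K(\eta,\cdot)\geq\nu$ for all $\eta\in\E_1$.
\end{lemma}

\begin{lemma}
\label{sidelemma}
For every nonzero finite measure $\nu$ concentrated on $\E_1$, there is $s\geq1$ such
that $\nu P^s(\E_1)$ and $\nu P^s(\E_N)$ are both positive.
\end{lemma}

\noindent{\em Proof of Theorem \ref{uniquetheorem}.}
Take $\beta,K,\nu,s$ from the lemmas, and let $\alpha>0$ be the smaller of the two
numbers in Lemma \ref{sidelemma}. For $\eta\in\E_1$, Lemma \ref{forgetlemma} shows
that $P^{K+s}(\eta,\E_1)$ and $P^{K+s}(\eta,\E_N)$ are both at least $\alpha$. By
mirror symmetry, $P^{K+s}(\eta,\E_1)\geq\alpha$ for $\eta\in\E_N$ as well. Now run the
chain for $Nm$, then $K+s$, then $K$ steps. With $T=Nm+2K+s$ we obtain Doeblin's
condition:
$$
P^T(\eta,\cdot)\geq\lambda:=\beta\alpha\nu\qquad\mbox{for all }\eta\in\Omega_N.
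$$
The rest is standard. Put $\varepsilon=\lambda(\Omega_N)>0$. The kernel $P^T-\lambda$
is nonnegative with total mass $1-\varepsilon$, so
$\|\pi P^T-\pi'P^T\|\leq(1-\varepsilon)\|\pi-\pi'\|$ for all probability measures
$\pi,\pi'$. By Banach's theorem, $P^T$ has a unique invariant probability measure
$\mu$. Since $\mu P$ is another one, $\mu P=\mu$. Iterating the contraction gives the
stated bound.
\qed

\subsection{Proof of Lemma \ref{reachlemma}}
\label{reachsection}

Only one kind of avalanche, and its mirror image, will occur in our proofs.

\begin{lemma}
\label{avalanchelemma}
Let $\eta\in\Omega_N$, and let $x=1$ or $\eta_{x-1}=0$. Suppose that an addition at
$x$ makes $x$ unstable. Then, for some $r\geq x$, the avalanche consists of one
toppling at each of $x,x+1,\ldots,r$, in this order. Afterwards $r$ is empty, the
sites in $[x-1,r-1]$ are full, and the sites to the left of $x-1$ are unchanged. If
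all sites to the right of $x$ were full, then $r=N$.
\end{lemma}

\begin{proof}
After the addition, $x$ is the only unstable site, its height is below 2, and its left
neighbor, if any, is empty. Its toppling sends an amount in $[\frac12,1)$ to each
side, so the left neighbor becomes full. The right neighbor, if any, gets a height
below 2, and becomes unstable if it was full. Either the avalanche is over, or we are
in the same situation with $x+1$ in place of $x$.
\end{proof}

\noindent{\em Proof of Lemma \ref{reachlemma}.}
The strategy is that of \cite[Lemmas 3.5 and 3.6]{FLM}. Given $\eta$ and any $Nm$
good amounts, we find a sequence of addition sites that ends in $\E$. Since the sites
are uniform and independent of the amounts, this proves the lemma with
$\beta=\bigl(4\delta/(N(b-a))\bigr)^{Nm}$.

For $r\geq1$, let $\mathcal G_r$ be the set of stable configurations with
$1,\ldots,r-1$ full and $r$ empty, and put $\mathcal G_0=\Omega_N$. From
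$\mathcal G_r$ with $r<N$, add at $r+1$ until it topples. This takes at most $m$
steps and, by Lemma \ref{avalanchelemma}, leads to $\mathcal G_{r'}$ for some $r'>r$.
So we reach $\mathcal G_N=\E_N$ within $Nm$ steps. Spend any remaining steps adding
next to the empty end. Such an addition either causes no toppling or, by Lemma
\ref{avalanchelemma}, moves the empty site to the other end. In both cases we stay
in $\E$.
\qed

\subsection{Proof of Lemma \ref{forgetlemma}}
\label{forgetsection}

Put $n=N-1$, and let $e_1,\ldots,e_n$ be the standard basis of $\R^n$. The
{\em profile} of a configuration in $\E$ is the vector $y\in\R^n$, where $y_j$ is the
height at distance $j$ from the empty end. A {\em sweep} consists of $m$ good
additions at the empty end. Only the last one causes an avalanche, and by Lemma
\ref{avalanchelemma} a sweep takes $\E_1$ to $\E_N$ and $\E_N$ to $\E_1$.

Let $S$ be the total amount added in a sweep, and let $z_j$ be what the site at
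distance $j$ from the starting end sends to each side. Then $z_0=S/2$ and
\begin{equation}
\label{recursion}
z_j=\tfrac12(y_j+z_{j-1}),\qquad j=1,\ldots,n.
\end{equation}
The site at distance $j-1$ is left with height $z_j$, so the new profile, read from
the other end, is $(z_n,\ldots,z_1)$. Let $A$ be the linear map
$y\mapsto(z_n,\ldots,z_1)$ defined by \eqref{recursion} with $z_0=0$. Then a sweep acts
on profiles by
\begin{equation}
\label{sweep}
y\mapsto Ay+\tfrac12SAe_1.
\end{equation}

\begin{lemma}
\label{matrixlemma}
We have $A^k\to0$ as $k\to\infty$, and $Ae_1,\ldots,A^ne_1$ is a basis of $\R^n$.
\end{lemma}

\begin{proof}
With $z_0=0$, induction in \eqref{recursion} gives $|z_j|\leq(1-2^{-j})\|y\|_\infty$,
which proves the first claim. Since $y_j=2z_j-z_{j-1}$, the map $A$ is invertible, and
\begin{equation}
\label{inverse}
A^{-1}e_i=2e_{n+1-i}-e_{n+2-i},\qquad\mbox{where }e_{n+1}:=0.
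\end{equation}
Let $V$ be the span of $Ae_1,\ldots,A^ne_1$. By the Cayley--Hamilton theorem
$AV\subset V$, and hence $A^{-1}V=V$. So $V$ contains $e_1$, and trivially $e_{n+1}$.
Suppose that $V$ contains $e_i$ and $e_{n+2-i}$, with $i\leq n$. Then \eqref{inverse}
gives $e_{n+1-i}\in V$, and $A^{-1}e_{n+1-i}=2e_i-e_{i+1}$ gives $e_{i+1}\in V$. By
induction, $V=\R^n$.
\end{proof}

\noindent{\em Proof of Lemma \ref{forgetlemma}.}
By Lemma \ref{matrixlemma}, we can fix an even $k\geq n$ so large that for every
$y\in[0,1]^n$ we can write
\begin{equation}
\label{theta}
A^ky=\tfrac12\sum_{j=1}^n\theta_jA^je_1\qquad\mbox{with all }|\theta_j|\leq\delta.
\end{equation}
Put $K=km$. Split $u\in\R^K$ into $k$ consecutive blocks of length $m$, let $S_i(u)$ be
the sum of the $i$-th block, and define the linear map
$$
Bu=\tfrac12\sum_{i=1}^kS_i(u)A^{k+1-i}e_1.
$$
Let $\eta=(0,y)\in\E_1$. By \eqref{sweep}, $k$ sweeps with amounts $u\in I^K$ take
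$\eta$ to $(0,A^ky+Bu)\in\E_1$. They use a fixed sequence of addition sites, which has
probability $N^{-K}$.

Define $w\in\R^K$ by putting $\theta_j$ in the last position of block $k+1-j$, for
$j=1,\ldots,n$, and zeros elsewhere. By \eqref{theta}, $A^ky=Bw$ and
$\|w\|_\infty\leq\delta$. So the final configuration is $(0,B(u+w))$, and as $u$ runs
through $I^K$, the point $v=u+w$ covers $J^K$, where $J=[c-\delta,c+\delta]$. For every
Borel set $C\subset\Omega_N$, it follows that
$$
P^K(\eta,C)\geq\frac{\Leb\{v\in J^K:(0,Bv)\in C\}}{(N(b-a))^K}=:\nu(C).
$$
The measure $\nu$ does not depend on $\eta$. It is nonzero and concentrated on $\E_1$,
because $(0,Bv)\in\E_1$ for all $v\in J^K$.
\qed

\subsection{Proof of Lemma \ref{sidelemma}}
\label{sidesection}

Take $\eta\in\E_1$ and good amounts $u=(u_1,\ldots,u_{2m-1})$. Add the first $m-1$ of
them at site 1, so that all sites are full. Then add at site $N$ until it topples, at
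a time $\sigma(\eta,u)\leq2m-1$. By Lemma \ref{avalanchelemma}, the result is in
$\E_1$. Now change only the last move, and add $u_\sigma$ at site 1. This is the
$m$-th good amount there, so site 1 topples, and the result is in $\E_N$. Hence, for
each $s\leq2m-1$, both $\nu P^s(\E_1)$ and $\nu P^s(\E_N)$ are at least
$$
\frac{(\nu\times\Leb)\{(\eta,u)\in\E_1\times I^{2m-1}:\sigma(\eta,u)=s\}}
{N^s(b-a)^{2m-1}}.
$$
The sets in the numerator partition $\E_1\times I^{2m-1}$, so this is positive for
some $s$.
\qed

\medskip\noindent
{\bf Remark} In \cite{FLM}, the two coupled copies are taken to be empty at the same
end by an appeal to symmetry; Lemma \ref{sidelemma} supplies the argument for the
corresponding step here. Note also that the proof of Theorem \ref{uniquetheorem}
applies to any distribution of amounts on $[0,1]$ that dominates a positive multiple
of Lebesgue measure on some nondegenerate interval.

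\section{Zhang's sandpile in infinite volume}
\label{infinitesection}

\subsection{Definitions and main result}

Let $d\geq1$ and $\mathcal X=[0,\infty)^{\Z^d}$. A site with $\eta_x\geq1$ now topples
by sending $\eta_x/(2d)$ to each neighbor and becoming empty. In the {\em Markov
toppling process} of \cite{FLM}, the sites carry independent rate 1 Poisson clocks,
independent of the initial configuration $\eta$. A site topples at each ring of its
clock that finds it unstable. We write $\prob_\mu$ and $\expec_\mu$ for probability
and expectation when $\eta$ has law $\mu$.

The process is defined by the usual graphical construction, which goes back to Harris
\cite{harris}. A {\em chain} of length $k$ below $(x,t)$ is a sequence of rings at
sites $x_1,\ldots,x_k$ and times $t\geq t_1>\cdots>t_k$, where $x_0=x$ and
$|x_i-x_{i-1}|\leq1$ for all $i$. The expected number of such chains is
$((2d+1)t)^k/k!$, so a.s.\ there are only finitely many chains below $(x,t)$. Only
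their rings can influence $x$ up to time $t$, and we process these in chronological
order. Let $R(x,t)<\infty$ be the greatest length of a chain below $(x,t)$, or 0 if
there is none. Switching off clocks at distance more than $R(x,t)$ from $x$ does not
change what happens at $x$ up to time $t$.

\begin{definition}
Let $\mathcal S$ be the set of $\eta\in\mathcal X$ from which, a.s., every site topples
only finitely often. A probability measure $\mu$ on $\mathcal X$ is {\em stabilizable}
if $\mu(\mathcal S)=1$.
\end{definition}

The following is Theorem 4.3 of \cite{FLM}.

\begin{theorem}
\label{densitytheorem}
Let $\mu$ be a translation-invariant ergodic probability measure on $\mathcal X$, with
density $\rho=\expec_\mu\eta_0<\infty$.
\begin{enumerate}
\item If $\rho\geq1$, then $\mu(\mathcal S)=0$.
\item If $\rho<\frac12$, then $\mu(\mathcal S)=1$.
\end{enumerate}
\end{theorem}

\section{Proofs for the infinite-volume model}
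\label{proofsection}

Throughout, $\mu$ is as in Theorem \ref{densitytheorem}. We work on the almost sure
event that every clock rings at arbitrarily large times.

\begin{lemma}
\label{dichotomy}
Either $\prob_\mu$-a.s.\ all sites topple finitely often, or $\prob_\mu$-a.s.\ all sites
topple infinitely often.
\end{lemma}

\begin{proof}
If a site topples infinitely often, each neighbor receives an infinite amount of mass,
and so cannot stop toppling either. Hence all sites or no sites topple infinitely
often. These two events are translation invariant. The law $\prob_\mu$ is ergodic,
being the product of an ergodic measure and the mixing law of the i.i.d.\ clocks.
\end{proof}

The next proof adapts the familiar truncation by which one shows that an integrable
coboundary has mean zero.

\begin{proposition}
\label{highdensity}
If $\prob_\mu$-a.s.\ all sites topple finitely often, then $\rho<1$.
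\end{proposition}

\begin{proof}
The total mass $L(x)$ emitted by $x$ is finite. The height at $x$ is eventually equal
to a constant $\eta_x(\infty)$, which is below 1 because the clock keeps ringing. With
$\Delta f(x)=\frac1{2d}\sum_{|y-x|=1}f(y)-f(x)$, we have
$\eta_0(\infty)-\eta_0=\Delta L(0)$.

For $h>0$, the field $L^h=\min(L,h)$ is bounded and stationary, so
$\expec_\mu\Delta L^h(0)=0$. If $L(0)<h$ then $\Delta L^h(0)\leq\Delta L(0)$, and if
$L(0)\geq h$ then $\Delta L^h(0)\leq0$. Therefore
$$
0\leq\expec_\mu\bigl[(\eta_0(\infty)-\eta_0)\,{\bf 1}_{\{L(0)<h\}}\bigr].
$$
Letting $h\to\infty$, dominated convergence gives
$\rho\leq\expec_\mu\eta_0(\infty)<1$.
\end{proof}

The bond count in the next proof is that of \cite[Proposition 5.3]{FLM}. We use it in
a finite system, where conservation of mass is automatic.

\begin{proposition}
\label{lowdensity}
We have $\prob_\mu(\mbox{the origin ever topples})\leq2\rho$.
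\end{proposition}

\begin{proof}
Fix $t$ and $\Lambda=[-n,n]^d\cap\Z^d$. Switch off the clocks outside $\Lambda$, and
remove the initial mass outside $\Lambda$, which can no longer affect $\Lambda$. There
are now finitely many topplings up to time $t$, and the total mass on $\Z^d$ remains
$\sum_{x\in\Lambda}\eta_x$.

Let $D$ be the set of sites that topple by time $t$ in this system. At least $d|D|$
bonds have an endpoint in $D$. For each of them, the last toppling up to time $t$ at
one of its endpoints sends at least $1/(2d)$ across the bond, and this mass stays at
the other endpoint until time $t$. Summing over the bonds gives
$$
\tfrac12|D|\leq\sum_{x\in\Lambda}\eta_x.
$$
Let $q(t,\ell)$ be the probability, in the original process, that the origin topples
by time $t$ and $R(0,t)\leq\ell$. By the graphical construction and translation
invariance, each site of $[-n+\ell,n-\ell]^d$ lies in $D$ with probability at least
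$q(t,\ell)$. Taking expectations, for integers $n\geq\ell$,
$$
(2n-2\ell+1)^d\,q(t,\ell)\leq2\rho\,(2n+1)^d.
$$
Let $n\to\infty$, then $\ell\to\infty$, and then $t\to\infty$.
\end{proof}

\noindent{\em Proof of Theorem \ref{densitytheorem}.}
By Fubini's theorem, the first alternative in Lemma \ref{dichotomy} gives
$\mu(\mathcal S)=1$, and the second gives $\mu(\mathcal S)=0$. If $\rho\geq1$,
Proposition \ref{highdensity} excludes the first. If $\rho<\frac12$, Proposition
\ref{lowdensity} excludes the second.
\qed

\end{document}
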